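\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\BK}{\mathrm{B}K}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcounter{blk}[section]
\renewcommand{\theblk}{\thesection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\refstepcounter{blk}\noindent\textbf{\theblk.} }
\newcommand{\St}[2]{\par\smallskip\textbf{#1 : }{\itshape #2}\par\smallskip}
\newenvironment{pf}{\par\textbf{Proof : }}{\hfill$\square$\par}

\begin{document}
\title{Toposes with exponentiable diagonal\\ and locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a topos is absolutely locally compact, in the sense of Henry, if and only if it is exponentiable and has exponentiable diagonal. This holds over any base topos, and settles a conjecture of Henry with one of its hypotheses removed. We also prove his conjecture that strongly separated morphisms are quasi-decidable. Over sets, we show that these toposes are exactly the classifying toposes of locally compact groupoids with totally disconnected isotropy groups, and that the topos determines such a groupoid up to Morita equivalence. For a second countable Hausdorff groupoid of this kind with a Haar system, the reduced and maximal $C^*$-algebras of the topos are Morita equivalent to those of the groupoid.
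\end{abstract}

\tableofcontents

\section{Introduction}

A badly separated space of orbits can be replaced by a topos, or by a convolution algebra and its $C^*$-completions. In \cite{H}, Henry showed how to pass from the first to the second, for a class of toposes that he called absolutely locally compact. The class is defined by the existence of generators with the separation and compactness properties that the construction needs. Two questions are then natural. Does this class have an intrinsic meaning in topos theory? And which of the spaces of non-commutative geometry does it contain?

\bigskip

Concerning the first question, \cite{H} contains two conjectures. One is that a geometric morphism whose first and second diagonals are proper is absolutely separated \cite[3.12]{H}. The other is that a topos is absolutely locally compact exactly when it, its diagonal and its second diagonal are all exponentiable \cite[3.17]{H}. We prove both (\ref{ThSep} and \ref{ThLC}), and find that the last of the three conditions is redundant:
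\begin{center}\emph{A topos is absolutely locally compact if and only if\\ it is exponentiable and its diagonal is exponentiable.}\end{center}
So these toposes form the largest class that is closed under finite products and in which every morphism is exponentiable. Both results follow from theorem \ref{ThMain}, which describes all toposes with exponentiable diagonal. It is an analogue for toposes of van Dantzig's theorem, that a totally disconnected locally compact group has arbitrarily small compact open subgroups.

\bigskip

The second question is answered in \ref{ThGpd}. Absolutely locally compact toposes are the classifying toposes of locally compact groupoids with totally disconnected isotropy groups, and geometric morphisms between them are principal bibundles. The condition on isotropy is exactly the one under which a locally compact groupoid can be recovered from its topos. In \ref{ThAlg} we show that the $C^*$-algebras of \cite{H} are then the usual ones up to Morita equivalence. This last comparison is proved only for second countable Hausdorff groupoids with a Haar system.

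\bigskip

Exponentiable locales were characterized by Hyland \cite{Hy}, exponentiable toposes by Johnstone and Joyal \cite{JJ}, and exponentiable inclusions by Niefield \cite{N}. For locales our main theorem can be deduced from these works. Moerdijk and Vermeulen \cite{MV} studied separated toposes, and related the pointed hyperconnected ones to compact and profinite groups. Henry \cite{H2} showed that hyperconnected absolutely separated toposes are generated by finite objects, a result that we use. Our groupoid theorem is a locally compact version of the representation theorem of Joyal and Tierney \cite{JT}, and relies on the work of Moerdijk \cite{M1} and Bunge \cite{Bu}. The comparison of algebras adapts the method of Muhly, Renault and Williams \cite{MRW} to the algebras of invariant kernels considered by Holkar and Renault \cite{HR}.

\bigskip

Section \ref{SecExp} extracts from exponentiability a principle for extending sections from a fibre to a neighbourhood. Section \ref{SecDiag} applies it to the diagonal, whose fibres include the automorphism groups of points. The stabilizer of an element is open and closed in such a group, and we spread it out to an equivalence relation whose quotient is the generator we want. Section \ref{SecGpd} deals with groupoids, section \ref{SecAlg} with their algebras, and section \ref{SecEx} gives examples.

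\bigskip

Sections \ref{SecExp} and \ref{SecDiag} are constructive. We fix a base topos $\mathcal S$ with a natural numbers object, call its objects sets, and mean by a topos a bounded $\mathcal S$-topos. A property of toposes is applied to a geometric morphism by interpreting it in the target, so every result of these sections is also a result about geometric morphisms. We write $X\boxtimes Y$ for the external product, so that $(\E\times\F)_{/X\boxtimes Y}=\E_{/X}\times\F_{/Y}$. From section \ref{SecGpd} on we use classical logic and the axiom of choice.

\section{Exponentiable toposes and extension of sections}\label{SecExp}

\block\label{Facts}
A topos is \emph{compact} if its localic reflection is compact. A morphism is \emph{proper} if it is internally compact, and \emph{separated} if its diagonal is proper. Separated locales are called Hausdorff. Following \cite{H}, a topos $\T$ is \emph{$\Delta$-separated} if its diagonal is separated, \emph{quasi-decidable} if it is generated by decidable objects, and \emph{absolutely separated} if it is separated and quasi-decidable. An object $X$ is \emph{separating} if $\T_{/X}$ is absolutely separated and has a locally compact localic reflection. Finally $\T$ is \emph{absolutely locally compact} if it is generated by separating objects.

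We use the following known facts.
\begin{enumerate}
\item[(P1)] Proper morphisms and proper surjections are stable under composition and pullback. Proper morphisms have closed image, and include hyperconnected morphisms. Properness and separation descend along open surjections. If $fg$ is proper and $f$ is separated, then $g$ is proper. See \cite[I, II]{MV} and \cite[C3.2, C5.1.7]{El}.
\item[(P2)] A Hausdorff locale that is compact \cite{V} or locally compact \cite[II.4.8]{MV} is regular.
\item[(P3)] A quasi-decidable topos is $\Delta$-separated. If $\T$ is $\Delta$-separated and $\T_{/X}$ is separated, then $X$ is decidable. See \cite[3.11 and the proof of 3.19]{H}.
\item[(P4)] If $\T$ is absolutely separated, its localic reflection $Q$ is Hausdorff, and internally in $Q$ the topos $\T$ is generated by finite decidable objects. See \cite[II.2.5]{MV}, \cite{H2} and \cite[3.13, 3.15]{H}.
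\end{enumerate}

\block
A topos $\E$ is \emph{exponentiable} if for each topos $\F$ there is a topos $\F^{\E}$ with equivalences of categories
\[\mathrm{Hom}(\B,\F^{\E})\simeq\mathrm{Hom}(\B\times\E,\F)\]
natural in $\B$. Exponentiable morphisms are stable under composition and pullback, and include \'etale morphisms. Coherent toposes are exponentiable, and so are compact regular locales, which are retracts of coherent ones (see \cite{JJ} and \cite[B4.3, C4.4]{El}).

\block\label{Local}
\St{Lemma}{If $1$ is covered in $\T$ by a family $(X_i)_{i\in I}$ such that each $\T_{/X_i}$ is exponentiable, then $\T$ is exponentiable.}
\begin{pf}
Let $X=\coprod X_i$. The composite $\T_{/X}\to\mathcal S_{/I}\to\mathcal S$ is exponentiable. The toposes $\T_{/X^2}$ and $\T_{/X^3}$ are \'etale over $\T_{/X}$, so they are exponentiable too. A morphism $\B\times\T\to\F$ is the same as a morphism $\B\times\T_{/X}\to\F$ with a descent datum. Hence $\F^{\T}$ exists: it is the finite $2$-limit of the descent diagram formed by the $\F^{\T_{/X^n}}$ for $n=1,2,3$.
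\end{pf}

\block\label{ALCexp}
\St{Proposition}{An absolutely locally compact topos is exponentiable.}
\begin{pf}
By \ref{Local} we may assume that $\T$ is absolutely separated, with locally compact localic reflection $Q$. The locale $Q$ is regular, so it is covered by opens whose closures are compact regular. It is therefore exponentiable, by \ref{Local} again.

It remains to treat $\T\to Q$, so we work internally in $Q$. Then $\T$ is compact, and generated by finite decidable objects by (P4). These objects are closed under finite limits, because the equalizer of two maps between them is a complemented subobject. Each of them is compact, because $\T_{/F}\to\T$ is proper when $F$ is finite. They form a site with finite limits and finite covers, so $\T$ is coherent, hence exponentiable.
\end{pf}

\block\label{Small}
Let $\E$ be exponentiable. Let $\Pc=\mathcal S[\mathbb O]^{\E}$, where $\mathcal S[\mathbb O]$ is the object classifier, and let $\mathcal G$ be the universal object of $\Pc\times\E$. Objects of $\B\times\E$ correspond to morphisms $\B\to\Pc$, and maps between them correspond to transformations between inverse image functors. Let $t$ be the point of $\Pc$ that corresponds to the terminal object of $\E$.

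We say that an object $U$ of $\E$ is \emph{small} if there are an object $A$ of $\Pc$, an element $b\in t^*A$ and a map $\beta:A\boxtimes U\to\mathcal G$.

\St{Lemma}{\begin{enumerate}
\item The small members of any generating family of $\E$ cover $1$.
\item If $U$ is small and $1$ is a directed union of subobjects $W_j$, then $U$ maps to some $W_j$.
\item Let $U$ be small, $M$ an object of $\E$ and $\B$ a topos. Then, internally in $\B$, the restriction to $U$ of any global section of the pullback of $M$ to $\B\times\E$ is the pullback of a section of $M$ over $U$.
\end{enumerate}}
\begin{pf}
The objects $A\boxtimes U$, with $U$ in the given family, generate $\Pc\times\E$. So $\mathcal G$ is covered by maps $A\boxtimes U\to\mathcal G$. Pulling this cover back along $t$ gives (1).

Now fix $(A,b,\beta)$. If $m:\B\to\Pc$ corresponds to an object $N$ of $\B\times\E$, then $\beta$ gives a map
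\[\beta_m:m^*A\longrightarrow\Gamma(U,N)\]
in $\B$, with values in the object of sections of $N$ over $U$. This map is natural in $m$ and compatible with change of $\B$.

For (2), the point $t$ is the filtered colimit of the points $w_j$ corresponding to the $W_j$, and $t^*A=\mathrm{colim}\,w_j^*A$. So some $w_j^*A$ is inhabited, and $\beta_{w_j}$ provides a map $U\to W_j$.

For (3), let $m_0$ be the point corresponding to $M$, and $m$ its composite with $\B\to\mathcal S$. A global section $\sigma$ of the pullback of $M$ is a transformation from $t$ to $m$. By naturality, $\sigma|_U=\beta_m(\sigma(b))$. But $m^*A$ is the constant object on $m_0^*A$, and on it $\beta_m$ is given by $\beta_{m_0}$ followed by pullback of sections. The same argument applies to the slices of $\B$, which gives the internal statement.
\end{pf}

\medskip
For opens $U\leqslant V$ of an exponentiable locale, we write $U\lll V$ if $U$ is small in the topos of sheaves on $V$. By the lemma, $V$ is the union of the $U\lll V$, and each of them satisfies $U\ll V$. This is in the spirit of the metastable local compactness of \cite{JJ}.

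\block\label{LocRefl}
\St{Corollary}{The localic reflection of an exponentiable topos is locally compact.}
\begin{pf}
For a subterminal object $V$ of $\E$, the topos $\E_{/V}$ is exponentiable. So $V$ is the union of the supports of small objects of $\E_{/V}$, and these supports are well below $V$.
\end{pf}

\section{Toposes with exponentiable diagonal}\label{SecDiag}

\block\label{Relations}
The diagonal $\Delta:\T\to\T\times\T$ is localic \cite[B3.3.8]{El}, and we regard it as a locale in $\T\times\T$. Its pullback along two morphisms $p,q:\B\to\T$ is the locale of isomorphisms $g:p^*\to q^*$. In particular $\Aut(p)$ is a localic group in $\B$.

The pullback of $\Delta$ to $\T_{/Z}\times\T_{/Z}$ is $\T_{/Z\times Z}$. So an open of $\Delta$ over $Z\boxtimes Z$ is a \emph{relation} $R\subset Z\times Z$. For $z\in p^*Z$ and $z'\in q^*Z$, it pulls back to the open $\{g\mid (gz,z')\in q^*R\}$. This is a union of opens of the form $\{g\mid gz=w\}$, so the latter form a basis of the locale of isomorphisms.

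We call $R$ \emph{proper} if $\T_{/R}\to\T_{/Z}\times\T_{/Z}$ is proper, that is, if the corresponding open is internally compact.\begin{itemize}
\item Proper relations are stable under pullback along maps $Z'\to Z$, and under passing to complemented subobjects.
\item An equivalence relation $R$ is proper if and only if $\T_{/(Z/R)}$ is separated. Indeed $\T_{/R}\to\T_{/Z}\times\T_{/Z}$ is the pullback of the diagonal of $\T_{/(Z/R)}$ along an \'etale surjection.
\end{itemize}

\block\label{Germs}
Fix a small generating full subcategory $\Cc$ of $\T$ closed under finite limits and subobjects, and a morphism $p:\B\to\T$. We reason in the internal logic of $\B$, in which sets are regarded as constant objects.

A \emph{neighbourhood} of $p$ is a pair $(Z,z)$ with $Z$ in $\Cc$ and $z\in p^*Z$. Neighbourhoods form a cofiltered category. Hence, for an object $F$ of $\T^n$,
\begin{equation}\label{stalk}
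(p,\dots,p)^*F=\mathop{\mathrm{colim}}_{(Z,z)}F(Z\boxtimes\dots\boxtimes Z).
\end{equation}
A \emph{germ} is an element of this stalk when $F$ is the frame of $\Delta$. It is represented by a relation $R$ on some neighbourhood $(Z,z)$. ``After shrinking'' will mean after pulling back along a map of neighbourhoods. The \emph{fibre} of the germ is the open
\[R_p=\{g\mid (gz,z)\in p^*R\}\subset\Aut(p).\]
It contains the identity if and only if $R$ is reflexive after shrinking. The fibre of the equality relation of $Z$ is the open subgroup $\Stab(z)=\{g\mid gz=z\}$.

\block\label{Spread}
\St{Lemma}{Let $K$ be a germ represented by a proper relation.
\begin{enumerate}
\item If $K_p\leqslant R_p$ for a germ $R$, then $K\subset R$ after shrinking.
\item If $K_p$ is a subgroup, then $K$ is an equivalence relation after shrinking.
\end{enumerate}}
\begin{pf}
Let $f:\E\to\F$ be proper and let $W$ be an open of $\E$. Suppose that $W$ becomes all of $\E$ after pullback along $q:\B\to\F$. By (P1) the image in $\F$ of the closed complement of $W$ is closed, and is stable under pullback. So $q$ factors through an open of $\F$ over which $W$ is all of $\E$.

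For (1), apply this to $\T_{/K}\to(\T_{/Z})^2$ and $W=K\cap R$, and use (\ref{stalk}).

For (2), $K$ is reflexive after shrinking, since $K_p$ contains the identity. It is symmetric after shrinking by (1), since the opposite relation has fibre $K_p^{-1}=K_p$. Next, the morphism $\T_{/K\times_ZK}\to(\T_{/Z})^3$ is a fibre product of proper morphisms, so it is proper. Its fibre at $(p,p,p)$ is $K_p\times K_p$. Consider the open
\[W=\{(x,y,w)\in K\times_ZK\mid (x,w)\in K\}.\]
Its fibre is the preimage of $K_p$ under multiplication, which is all of $K_p\times K_p$. So $K$ is transitive after shrinking.
\end{pf}

\block\label{Ext}
Suppose that $\Delta$ is exponentiable. Lemma \ref{Small}, applied in $\T\times\T$, defines a relation $\lll$ on the frame of $\Delta$, and so on relations and on germs. It has the following properties.
\begin{enumerate}
\item[(E1)] For each reflexive germ $R$ there is a reflexive germ $R'\lll R$.
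\item[(E2)] If $R'\lll R$ and $D$ is a complemented open of $R_p$, then after shrinking there is a complemented subobject $C\subset R'$ with $C_p=D\cap R'_p$.
\item[(E3)] If $R'\lll R$ and $R_p\leqslant W_p$ for a germ $W$, then $R'\subset W$ after shrinking.
\end{enumerate}
Indeed, (E1) holds because $R_p$ is covered by the fibres of the germs $R'\lll R$. The other two are \ref{Small}(3) combined with (\ref{stalk}). One takes for $M$ the constant sheaf $2$ in (E2), and the subterminal sheaf $W\cap R$ in (E3).

\block\label{ThMain}
\St{Theorem}{The diagonal of a topos $\T$ is exponentiable if and only if $\T$ is generated by objects $X$ such that $\T_{/X}$ is absolutely separated.}
\begin{pf}
Suppose first that $\T_{/X}$ is absolutely separated. By (P3) its diagonal is a compact Hausdorff locale in $\T_{/X}\times\T_{/X}$, so it is exponentiable by (P2). Hence so is the composite $\T_{/X}\to\T_{/X}\times\T_{/X}\to\T\times\T$. If such objects $X$ cover $1$, lemma \ref{Local}, applied in $\T\times\T$, shows that $\Delta$ is exponentiable.

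Conversely, suppose that $\Delta$ is exponentiable. This hypothesis passes to the slices of $\T$, since the diagonal of $\T_{/Y}$ is an open inclusion followed by a pullback of $\Delta$. So it is enough to cover $1$ by objects $X$ as in the statement.

Choose a surjection $p:\B\to\T$ with $\B$ Boolean; this is possible over any base \cite[A4.5]{El}. In $\B$ every object is decidable. So for every neighbourhood $(Z,z)$ of $p$, the open subgroup $\Stab(z)$ is complemented in $\Aut(p)$, its complement being $\bigvee_{w\neq z}\{g\mid gz=w\}$.

\medskip
\emph{Step 1: separated slices.} Working in $\B$, use (E1) to choose reflexive relations
\[R_3\lll R_2\lll R_1\lll Z\times Z\]
on a common neighbourhood $(Z,z)$. Put $H=\Stab(z)$. It is contained in $(R_3)_p$, because $R_3$ is reflexive. We keep $H$ fixed when we shrink.

By (E2), after shrinking we have a disjoint decomposition $R_1=C\sqcup C'$ with $C_p=H$. Then $(R_1)_p\leqslant(R_3\cup C')_p$, so (E3) gives $R_2\subset R_3\cup C'$ after shrinking. Put $K=C\cap R_2$. This is a complemented subobject of $R_2$, it is contained in $R_3$, and $K_p=H$.

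The relation $K$ is proper. Indeed, argue over $Z\boxtimes Z$, and suppose that $K$ is a directed union of opens $W_j$. Then the opens $W_j\cup(R_2\setminus K)$ cover $R_2$. As $R_3\ll R_2$, one of them contains $R_3$, and then $W_j=K$.

By \ref{Spread}(2), $K$ is an equivalence relation after shrinking. Since $p$ is a surjection, we have proved the following in $\T$: the terminal object is covered by objects $Z$ of $\Cc$ that carry a proper equivalence relation $K$ and a relation $R_1$ with
\[K\subset R_1\lll Z\times Z.\]
For such data put $X=Z/K$. These objects cover $1$, and $\T_{/X}$ is separated by \ref{Relations}.

\medskip
\emph{Step 2: these slices are quasi-decidable.} The objects $Y$ of $\Cc$ equipped with a map to $Z$ generate $\T_{/X}$. We must cover such a $Y$ by objects that are decidable over $X$.

Working in $\B$, let $y\in p^*Y$, and regard $K$ and $R_1$ as germs by pulling them back to $(Y,y)$. The subgroup $H'=\Stab(y)$ is complemented in $\Aut(p)$ and contained in $K_p$. By (E2), there are a neighbourhood $(Z',z')\to(Y,y)$ and a complemented subobject $C$ of the pullback of $R_1$ to $Z'$, with $C_p=H'$.

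The pullback of $K$ to $Z'$ is $Z'\times_XZ'$. Let $K'$ be its intersection with $C$. Then $K'$ is complemented in $Z'\times_XZ'$, hence proper, and $K'_p=H'$. The germ $Z'\times_YZ'$ also has fibre $H'$. So by \ref{Spread}, after shrinking, $K'$ is an equivalence relation contained in $Z'\times_YZ'$.

The quotient $X'=Z'/K'$ therefore maps to $Y$, and $y$ lies in the image of $p^*X'$. The diagonal of $X'$ in $X'\times_XX'$ pulls back to $K'$ along the epimorphism $Z'\times_XZ'\to X'\times_XX'$. It is thus complemented, which says that $X'$ is decidable over $X$. As $p$ is a surjection, the objects $X'$ obtained in this way cover $Y$.
\end{pf}

\block\label{ThSep}
We can now prove the conjecture of \cite[3.12]{H}.

\St{Theorem}{A geometric morphism is absolutely separated if and only if it is separated and $\Delta$-separated.}

By \cite{MV}, as recalled in \cite[3.12]{H}, the second condition is equivalent to being strongly separated, that is, to having a tidy diagonal.

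\begin{pf}
We work in the target. One implication is (P3). If $\T$ is separated and $\Delta$-separated, then $\Delta$ is a compact Hausdorff locale, so it is exponentiable. By \ref{ThMain}, $\T$ is generated by objects $X$ with $\T_{/X}$ separated. These objects are decidable by (P3).
\end{pf}

\block\label{ThLC}
The conjecture of \cite[3.17]{H} is the equivalence of (1) and (3) below.

\St{Theorem}{For a topos $\T$, the following are equivalent:
\begin{enumerate}
\item $\T$ is absolutely locally compact.
\item $\T$ and its diagonal are exponentiable.
\item $\T$, its diagonal and the diagonal of its diagonal are exponentiable.
\end{enumerate}}
\begin{pf}
Assume (2). By \ref{ThMain}, $\T$ is generated by objects $X$ with $\T_{/X}$ absolutely separated. Each $\T_{/X}$ is \'etale over $\T$, so it is exponentiable. By \ref{LocRefl} its localic reflection is locally compact. This is (1).

Assume (1). Then $\T$ is exponentiable by \ref{ALCexp}, and $\Delta$ is exponentiable by \ref{ThMain}. Moreover, internally in $\T\times\T$, the locale $\Delta$ is covered by the Hausdorff opens $\{g\mid gx=y\}$, where $x,y$ are elements of a separating object. Its Hausdorff opens therefore form a basis, and a Hausdorff locale is absolutely separated. Applying \ref{ThMain} to this locale, we see that its diagonal is exponentiable. This is (3), which contains (2).
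\end{pf}

\block
\St{Corollary}{Absolutely locally compact morphisms are stable under composition and pullback. Every morphism between absolutely locally compact toposes is absolutely locally compact, and these toposes are closed under finite limits. They form the largest class of toposes that is closed under finite products and in which every morphism is exponentiable.}
\begin{pf}
For a class $C$ of morphisms, let $C'$ be the class of those whose diagonal is in $C$. If $C$ is stable under composition and pullback, so is $C'$; moreover $fg\in C$ and $f\in C'$ imply $g\in C$ \cite[3.8]{H}.

Take for $C$ the exponentiable morphisms. By \ref{ThLC}, the absolutely locally compact morphisms form the class $C\cap C'$, which is contained in $C''$. Stability follows. If $fg$ and $f$ are in this class, cancellation for $C$ and for $C'$ shows that $g$ is too. Closure under fibre products is a consequence of these two facts. For the last claim, apply \ref{ThLC} to the morphisms $\T\to1$ and $\T\to\T\times\T$ of such a class.
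\end{pf}

\section{Locally compact groupoids and their toposes}\label{SecGpd}

\block\label{GpdDef}
From now on we work classically. A \emph{locally compact groupoid} is a topological groupoid $G$ with open range and source maps $r,s$, whose unit space $G^0$ is locally compact Hausdorff, and whose space of arrows is covered by locally compact Hausdorff open subspaces. No countability is assumed. Such spaces are sober, and their fibre products over Hausdorff spaces agree with the localic ones. Conversely, a locale covered by locally compact Hausdorff opens is such a space.

Let $\BG$ be the topos of \'etale $G$-spaces. The canonical morphism $G^0\to\BG$ is an open surjection, and there is a comparison map
\[j:G\longrightarrow\widehat G=G^0\times_{\BG}G^0.\]
The groupoid is \emph{\'etale complete} if $j$ is an isomorphism of locales \cite{M1}.

Let $a:U\to X$ and $b:V\to X$ be local sections of an object $X$ of $\BG$. Let $[a,b]\subset\widehat G$ be the open of those $\gamma$ with $\gamma\cdot a(s\gamma)=b(r\gamma)$. By \ref{Relations} these opens form a basis. The map $[a,b]\to V\times U$ is a pullback of the diagonal of $\BG_{/X}$.

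The map $j$ is always dense. Indeed, if $j^{-1}[a,b]$ is empty, then $G\cdot a(U)$ and $G\cdot b(V)$ are disjoint subobjects of $X$, so $[a,b]$ is empty.

For an open subgroupoid $K$ with unit space $U$, the space $X_K=s^{-1}(U)/K$ is an \'etale $G$-space, and $\BG_{/X_K}\simeq\BK$. It has a canonical section $a_K$ over $U$, with $j^{-1}[a_K,a_K]=K$. Any section $a$ over $U$ with $K\subset j^{-1}[a,a]$ is the image of $a_K$ under a map from $X_K$. See \cite[\S6]{M1}.

\block\label{vD}
\St{Lemma}{Suppose that the isotropy group of $G$ at a unit $u$ is totally disconnected. Then each neighbourhood $N$ of $u$ in $G$ contains a Hausdorff open subgroupoid $K\ni u$ such that $(r,s):K\to K^0\times K^0$ is proper.}

We call such a subgroupoid \emph{good}.

\begin{pf}
We may assume that $N$ is open and Hausdorff. The isotropy group $G_u^u$ is closed in $G$, so it is locally compact and $T_1$, hence Hausdorff. By van Dantzig's theorem it has a compact open subgroup $H\subset N$. The set $(N\cap G_u^u)\setminus H$ is closed in $N$. So there is an open set $W\supset H$ whose closure $C$ in $N$ is compact and satisfies $C\cap G_u^u=H$. The three sets
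\[C\setminus W,\qquad\{g\in C\mid g^{-1}\notin W\},\qquad\{(g,h)\in C\times_{G^0}C\mid gh\notin W\}\]
are compact. Since $H$ is a group, their images in $(G^0)^2$, $(G^0)^2$ and $(G^0)^3$ miss $(u,u)$, $(u,u)$ and $(u,u,u)$. Choose an open neighbourhood $U\subset G^0\cap W$ of $u$ whose square and cube miss these images. Then
\[K=W\cap r^{-1}U\cap s^{-1}U=C\cap r^{-1}U\cap s^{-1}U\]
is a subgroupoid. The first description shows that it is open, and the second that it is proper over $U\times U$.
\end{pf}

\block\label{Complete}
\St{Proposition}{If the isotropy groups of $G$ are totally disconnected, then $G$ is \'etale complete, and the $X_K$ with $K$ good form a generating family of separating objects of $\BG$.}
\begin{pf}
For a local section $a$, the subgroupoid $j^{-1}[a,a]$ is open, so by \ref{vD} it contains a good subgroupoid around each of its units. Hence the $X_K$ generate.

Fix a good $K$, with unit space $U$. Applied to $K$, the previous remark shows that $\BK$ is generated by the objects $X_{K'}$ with $K'$ good in $K$. Such a $K'$ is proper over $K'^0\times K'^0$ and $K$ is Hausdorff, so $K'$ is closed in the restriction of $K$ to $K'^0$. The diagonal of $X_{K'}$ is therefore closed, which means that $X_{K'}$ is decidable in $\BK$. So $\BG_{/X_K}\simeq\BK$ is quasi-decidable.

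Let $a,b$ be local sections of $X_K$, over $V_a$ and $V_b$. By what we just saw and (P3), the map $[a,b]\to V_b\times V_a$ is separated. The map
\[G\times_{G^0}X_K\to X_K\times X_K,\qquad(g,x)\mapsto(gx,x)\]
is proper, because its pullback along the open surjection $s^{-1}(U)^2\to X_K^2$ is a pullback of $K\to U^2$. So $j^{-1}[a,b]\to V_b\times V_a$ is proper. By (P1), the map $j^{-1}[a,b]\to[a,b]$ is proper. It is also dense, so it is a surjection. As $K,a,b$ vary, these opens $[a,b]$ cover $\widehat G$. Hence $j$ is a surjection.

To see that $j$ is an embedding, let $O$ be a neighbourhood of an arrow $g$. Choose open neighbourhoods $O'$ of $g$ and $N$ of $s(g)$ with $O'N\subset O$, and a good $K\subset N$ containing $s(g)$. Choose a local section $b$ of $X_K$ through $gK$ whose image lies in the image of $O'$. Then
\[g\in j^{-1}[a_K,b]\subset O'K\subset O.\]
So $j$ is an embedding, and therefore an isomorphism.

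It follows that $K=[a_K,a_K]\to U\times U$ is the pullback of the diagonal of $\BK$ along an open surjection. So $\BK$ is separated. Its localic reflection is the orbit space $U/K$, which is locally compact because $U\to U/K$ is an open surjection. Thus $X_K$ is separating.
\end{pf}

\block\label{Cover}
\St{Proposition}{Every absolutely locally compact topos admits an open surjection from a locally compact Hausdorff space.}
\begin{pf}
Taking a disjoint union, we may assume that $\T$ is absolutely separated with locally compact localic reflection $Q$. By \cite[3.15]{H}, $\T$ is generated by objects $F$ that are finite decidable of some cardinality $n\geqslant1$ over an open $V_F\subset Q$ and have support $V_F$. Fix a generating set of these. Consider the pairs $(F,\varphi)$, where $\varphi:Q\to[0,\infty)$ is continuous with compact support in $V_F$. By Urysohn's lemma, the restrictions $F|_{\varphi>0}$ still generate.

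Let $\Sigma_n$ be the symmetric group, and let $\mathrm{Cone}_n$ be $[0,\infty)\times\Sigma_n$ with $\{0\}\times\Sigma_n$ collapsed to a point. The map $\mathrm{Cone}_n\to[0,\infty)$ is a proper separated open surjection, invariant under $\Sigma_n$, and its fibre over $0$ is a point.

Define a locale $M_{F,\varphi}$ in $\T$ by gluing. Over $V_F$, it is $\varphi^*\mathrm{Cone}_n$ twisted by the $\Sigma_n$-torsor of enumerations of $F$. Over $Q\setminus\mathrm{supp}\,\varphi$, it is the point. The two agree on the overlap, where $\varphi=0$. The morphism $M_{F,\varphi}\to\T$ is a proper separated open surjection, and $F|_{\varphi>0}$ pulls back along it to a sum of $n$ subterminal objects.

Let $U\to\T$ be the product of all the locales $M_{F,\varphi}$. It is proper and separated by Tychonoff's theorem for locales. It is an open surjection, being a cofiltered limit along open surjections \cite{M2}. Since $U\to\T$ is localic, the topos $U$ is generated by subobjects of the pullbacks of the $F|_{\varphi>0}$, and so by subterminal objects. Thus $U$ is a locale. It is separated, because $U\to\T$ and $\T$ are, and it is proper over $Q$. So it is locally compact and Hausdorff.
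\end{pf}

\block\label{ThGpd}
\St{Theorem}{\begin{enumerate}
\item A locally compact groupoid is \'etale complete if and only if its isotropy groups are totally disconnected.
\item A topos is absolutely locally compact if and only if it is equivalent to $\BG$ for such a groupoid $G$. The groupoid is Hausdorff if and only if the topos is quasi-decidable.
\item For two such groupoids $G$ and $G'$, geometric morphisms $\BG\to\mathrm BG'$ correspond, up to isomorphism, to $G$--$G'$-bibundles that are principal for $G'$ and are covered by locally compact Hausdorff opens. In particular $\BG\simeq\mathrm BG'$ if and only if $G$ and $G'$ are Morita equivalent.
\end{enumerate}}

In (3), a bibundle $P$ is principal for $G'$ if $P\to G^0$ is an open surjection and the action gives a homeomorphism $P\times_{G'^0}G'\cong P\times_{G^0}P$.

\begin{pf}
One implication in (1) is \ref{Complete}. If $G$ is \'etale complete, each isotropy group is the automorphism group of a point of $\BG$. Its identity then has a basis of neighbourhoods consisting of stabilizers, which are open subgroups. So it is totally disconnected.

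One implication in (2) is again \ref{Complete}. For the other, let $\T$ be absolutely locally compact. We first make an observation. Let $Y$ and $Y'$ be locally compact Hausdorff spaces with morphisms to $\T$. The locale $Y\times_\T Y'$ is covered by the opens $[a,b]$, for $a,b$ local sections of a separating object. Each of them is proper and separated over an open subset of $Y\times Y'$. So $Y\times_\T Y'$ is a space covered by locally compact Hausdorff opens.

Now take an open surjection $G^0\to\T$ as in \ref{Cover}, and put $G=G^0\times_\T G^0$. By the observation, this is a locally compact groupoid. By descent along open surjections \cite{JT}, we have $\T\simeq\BG$. So $G$ is \'etale complete.

For any \'etale complete $G$, the map $G\to G^0\times G^0$ is the pullback of the diagonal of $\BG$ along an open surjection. So $G$ is Hausdorff exactly when $\BG$ is $\Delta$-separated. For an absolutely locally compact topos this is equivalent to being quasi-decidable \cite[3.19]{H}.

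For (3), geometric morphisms into the topos of an \'etale complete open localic groupoid are classified by principal localic bundles \cite{Bu}. The bundle attached to $\BG\to\mathrm BG'$ is $G^0\times_{\mathrm BG'}G'^0$, with its action of $G$. By the observation, it is a space of the stated kind. For such spaces the topological and localic notions of principal bibundle agree. Equivalences correspond to the bibundles that are principal on both sides.
\end{pf}

\section{The convolution algebra of the topos of a groupoid}\label{SecAlg}

\block
In this section $G$ is a second countable Hausdorff locally compact groupoid with totally disconnected isotropy groups, and $(\lambda^u)$ is a Haar system on $G$. We write $\lambda_u$ for the image of $\lambda^u$ under inversion.

The algebras of \cite{H} are built from a separating \emph{bound} $X$, that is, a separating object whose subobjects generate. We take $X$ to be any separating bound that is second countable as a space. One exists by \ref{vD} and \ref{Complete}: take a disjoint union of countably many $X_K$, enough to have an arbitrarily small $K$ around each unit.

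By \ref{ThGpd} and (P3), $X$ is decidable, so it is a locally compact Hausdorff space. The action of $G$ on $X$ is proper, because $G\times_{G^0}X\to X\times X$ is a pullback of the diagonal of $\BG_{/X}$. We write $\pi:X\to G^0$ for the projection and $X_u$ for its fibres.

With complex coefficients, the convolution algebra $A$ of $\BG$ has the following description \cite[4.11--4.13]{H}. Its elements are the continuous $G$-invariant functions on $X\times_{G^0}X$ with compact support modulo $G$, and
\[(bb')(x,z)=\sum_{y}b(x,y)b'(y,z),\qquad b^*(x,y)=\overline{b(y,x)}.\]
The algebra $C^*_{max}(\BG)$ is its enveloping $C^*$-algebra \cite[4.17]{H}. The algebra $C^*_{red}(\BG)$ is its completion for the supremum of the operator norms on the spaces $\ell^2(X_u)$ \cite[4.16]{H}.

\block\label{Bimodule}
The space $E=C_c(X)$ is a $C_c(G)$--$A$-bimodule with two inner products:
\begin{align*}
(f\xi)(x)&=\int f(g)\,\xi(g^{-1}x)\,d\lambda^{\pi(x)}(g),&
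(\xi b)(x)&=\sum_y\xi(y)\,b(y,x),\\
\langle\xi,\eta\rangle_A(y,x)&=\int\overline{\xi(g^{-1}y)}\,\eta(g^{-1}x)\,d\lambda^{\pi(x)}(g),&
\langle\xi,\eta\rangle_G(g)&=\sum_{x\in X_{s(g)}}\xi(gx)\,\overline{\eta(x)}.
\end{align*}
The supports are compact because the action is proper. Both inner products are Hermitian. By invariance of $\lambda$ and Fubini's theorem,
\begin{gather*}
\langle f\xi,\eta\rangle_G=f\langle\xi,\eta\rangle_G,\qquad
\langle\xi,\eta b\rangle_A=\langle\xi,\eta\rangle_Ab,\qquad
\langle\xi,\eta\rangle_G\,\zeta=\xi\,\langle\eta,\zeta\rangle_A,\\
\langle\xi b,\eta\rangle_G=\langle\xi,\eta b^*\rangle_G,\qquad
\langle f\xi,\eta\rangle_A=\langle\xi,f^*\eta\rangle_A.
\end{gather*}

\St{Lemma}{\begin{enumerate}
\item There are $\zeta_i\in E$, whose supports have locally finite images in $G\backslash X$, such that $\sum_i\langle\zeta_i,\zeta_i\rangle_A$ is the identity kernel.
\item For the inductive limit topologies, $C_c(G)$ has an approximate unit, for its action on itself and on $E$, whose members are finite sums $\sum\langle\xi_l,\xi_l\rangle_G$.
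\item Every $*$-representation $\rho$ of $A$ is continuous for the inductive limit topology.
\end{enumerate}}
\begin{pf}
(1) Suppose that $\pi$ is injective on the support of $\zeta$. Then $\langle\zeta,\zeta\rangle_A$ is a diagonal kernel. It is given by a non-negative function on $G\backslash X$, which is positive exactly on the image of $\{\zeta\neq0\}$. As $G\backslash X$ is paracompact, there is a locally finite family of such $\zeta$ for which these images cover. Divide each of them by the square root of the sum of the functions.

(2) Let $C\subset G^0$ be compact and let $N$ be a neighbourhood of $G^0$ in $G$. Since $X$ is a bound, the canonical section of each $X_K$ lifts locally to $X$. So by \ref{vD} we can cover $C$ by the domains $U_l$ of finitely many sections $a_l$ of $X$, with $K_l=j^{-1}[a_l,a_l]\subset N$. Choose $\psi_l\in C_c(U_l)$ with $\psi_l\geqslant0$, $\sum\psi_l\leqslant1$, and equality on $C$. On $U_l$, put
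\[m_l(u)=\int_{K_l}\psi_l(s(g))\,d\lambda^u(g).\]
This function is continuous, as $K_l$ is open in $G$ and proper over $U_l\times U_l$. It is $K_l$-invariant, and positive where $\psi_l$ is.

For $\varepsilon>0$, let $\xi_l$ be $\psi_l/\sqrt{m_l+\varepsilon}$, viewed as a function on $a_l(U_l)\subset X$. Then $e=\sum\langle\xi_l,\xi_l\rangle_G$ is non-negative, self-adjoint and supported in $N$, and
\[\int e\,d\lambda^u=\sum_l\frac{\psi_l(u)\,m_l(u)}{m_l(u)+\varepsilon}\leqslant1.\]
By Dini's theorem, this tends to $1$ uniformly on $C$ as $\varepsilon\to0$. By uniform continuity these functions $e$ form an approximate unit, as in \cite{MRW}.

(3) A diagonal kernel $\phi\in C_c(G\backslash X)$ satisfies $\|\rho(\phi)\|\leqslant\|\phi\|_\infty$. Given a subobject $D\subset X$, a map $\sigma:D\to X$ in $\BG$ and $\mu\in C_c(G\backslash D)$, let $S(\sigma,\mu)\in A$ be the kernel $(d,x)\mapsto\mu(d)\delta_{\sigma(d),x}$. For a second map $\tau:D\to X$,
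\[\big(S(\sigma,\mu)^*\,\phi\,S(\tau,\mu)\big)(y,x)=\sum_{\sigma(d)=y,\ \tau(d)=x}|\mu(d)|^2\phi(d).\]
Let $C$ be a compact subset of $G\backslash(X\times_{G^0}X)$. As $X$ is a bound, $X\times X$ is covered by maps $(\sigma,\tau)$ of this kind. So there are finitely many $(\sigma_l,\tau_l,\mu_l)$ such that $n=\sum S(\sigma_l,\mu_l)^*S(\tau_l,\mu_l)$ is positive on $C$. Any $b$ supported in $C$ then equals $\sum S(\sigma_l,\mu_l)^*\phi_lS(\tau_l,\mu_l)$, where $\phi_l$ is $(b/n)\circ(\sigma_l,\tau_l)$ times a cutoff equal to $1$ on the support of $\mu_l$. Hence $\|\rho(b)\|\leqslant c\,\|b\|_\infty$, with $c$ independent of $b$.
\end{pf}

\block\label{ThAlg}
\St{Theorem}{The algebras $C^*_{max}(\BG)$ and $C^*_{red}(\BG)$ are isomorphic to full hereditary subalgebras of $\mathcal K\otimes C^*(G)$ and $\mathcal K\otimes C^*_r(G)$ respectively, where $\mathcal K$ denotes the compact operators. In particular they are Morita equivalent to $C^*(G)$ and $C^*_r(G)$.}
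\begin{pf}
With $(\zeta_i)$ as in \ref{Bimodule}, send $b\in A$ to the finite matrix
\[\theta(b)=\big(\langle\zeta_ib,\zeta_j\rangle_G\big)_{i,j}\]
over $C_c(G)$. The identities of \ref{Bimodule} show that $\theta$ is a $*$-homomorphism, and that for $f\in C_c(G)$ and matrix units $e_{ij}$,
\[\theta(b)\,(e_{ij}\otimes f)\,\theta(b')=\theta\big(b\,\langle\zeta_i,f\zeta_j\rangle_A\,b'\big).\]
So the closure of $\theta(A)$ is hereditary in both completions.

Each $\langle\zeta_i,\zeta_j\rangle_G$ is an entry of $\theta(b)$ for a suitable diagonal $b$. Moreover
\[\langle\xi,\eta\rangle_G=\sum_{i,j}\langle\xi,\zeta_i\rangle_G\,\langle\zeta_i,\zeta_j\rangle_G\,\langle\zeta_j,\eta\rangle_G.\]
The ideal generated by the entries therefore contains the approximate unit of \ref{Bimodule}(2), and the closure of $\theta(A)$ is full. It remains to show that $\theta$ is isometric for both pairs of norms.

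\medskip
\emph{Reduced norms.} For a unit $u$, define $V_u:\ell^2(X_u)\to\bigoplus_iL^2(s^{-1}(u),\lambda_u)$ by
\[(V_u\delta_x)_i(g)=\zeta_i(gx).\]
It is an isometry by \ref{Bimodule}(1). The $(i,j)$ entry of $V_ubV_u^*$ is the integral operator with kernel
\[(g,h)\mapsto\sum_{y,x}\zeta_i(gy)\,b(y,x)\,\overline{\zeta_j(hx)}=\langle\zeta_ib,\zeta_j\rangle_G(gh^{-1}).\]
So $V_ubV_u^*$ is the image of $\theta(b)$ in the regular representation at $u$. Taking the supremum over $u$ gives the equality of the reduced norms.

\medskip
\emph{Maximal norms.} Clearly $\|\theta(b)\|\leqslant\|b\|_{max}$. Conversely, let $\rho$ be a non-degenerate representation of $A$ on a Hilbert space $\mathcal H$. By \ref{Bimodule}(3) we may take $\mathcal H$ separable. On $E\otimes\mathcal H$ consider the Hermitian form
\[\langle\xi\otimes h,\eta\otimes k\rangle=\langle h,\rho(\langle\xi,\eta\rangle_A)k\rangle.\]
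For $v=\sum\eta_m\otimes h_m$ and $e=\sum\langle\xi_l,\xi_l\rangle_G$, we have
\[\langle v,ev\rangle=\sum_l\Big\|\sum_m\rho(\langle\xi_l,\eta_m\rangle_A)h_m\Big\|^2\geqslant0.\]
By \ref{Bimodule}(2) and (3), the left side tends to $\langle v,v\rangle$ along the approximate unit. So the form is positive. By the same two statements, the action of $C_c(G)$ on $E\otimes\mathcal H$ is non-degenerate, and its matrix coefficients are continuous for the inductive limit topology. It is also compatible with the involution.

Renault's disintegration theorem (\cite{R}, see also \cite[Chapter 8]{W}) says that such an action extends to a representation $L$ of $C^*(G)$ on the completion $\mathcal H'$. The map
\[J:\mathcal H\to\bigoplus_i\mathcal H',\qquad Jh=(\zeta_i\otimes h)_i\]
is an isometry by \ref{Bimodule}(1). In $\mathcal H'$ we have
\[\sum_jL(\langle\zeta_ib,\zeta_j\rangle_G)(\zeta_j\otimes h)=\sum_j\zeta_ib\,\langle\zeta_j,\zeta_j\rangle_A\otimes h=\zeta_i\otimes\rho(b)h.\]
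Thus $J\rho(b)=(1\otimes L)(\theta(b))\,J$, and $\|\rho(b)\|\leqslant\|\theta(b)\|$.
\end{pf}

\section{Examples}\label{SecEx}

\block
Neither of the two conditions in \ref{ThLC}(2) can be dropped. The space of rational numbers is a regular locale, so its diagonal is closed and therefore exponentiable. But it is not locally compact. The Sierpi\'nski space is coherent, hence exponentiable. But its closed point has no Hausdorff neighbourhood, so its diagonal is not exponentiable.

\block
Let a locally compact group $\Gamma$ act on a locally compact Hausdorff space $M$ with totally disconnected stabilizers. This covers all actions of $p$-adic groups and all locally free actions of Lie groups. By \ref{ThGpd}, the topos of equivariant sheaves is absolutely locally compact, and it determines $\Gamma\ltimes M$ up to Morita equivalence. If $\Gamma$ and $M$ are second countable, then by \ref{ThAlg} its two $C^*$-algebras are Morita equivalent to the full and reduced crossed products of $C_0(M)$ by $\Gamma$. For $\Gamma=\mathbb Z_p$ acting on a point, one recovers the double coset algebras of \cite[5.5]{H}.

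\block
A single connected stabilizer can spoil this. Let $\mathbb R_{>0}$ act on $\mathbb R$ by dilations. The equivariant sheaves are the sheaves on the three-point orbit space. This space is not locally Hausdorff, so the topos is not absolutely locally compact.

\block
Suppose that all the isotropy groups of a locally compact groupoid $G$ are trivial. For a good subgroupoid $K$ with unit space $U$, we have $K=U\times_{U/K}U$. So $\BK$ is the topos of sheaves on the locally compact Hausdorff space $U/K$. Thus $\BG$ has an \'etale cover by such a space, and is the topos of an \'etale locally compact groupoid. By \ref{ThGpd}(3), every principal locally compact groupoid is Morita equivalent to an \'etale one.

\begin{thebibliography}{99}
\bibitem{Bu} M. Bunge, An application of descent to a classification theorem for toposes, \emph{Math. Proc. Cambridge Philos. Soc.} 107 (1990).
\bibitem{H} S. Henry, The convolution algebra of an absolutely locally compact topos, arXiv:1701.00113.
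\bibitem{H2} S. Henry, On toposes generated by cardinal finite objects, arXiv:1505.04987.
\bibitem{HR} R. D. Holkar and J. Renault, Hypergroupoids and $C^*$-algebras, \emph{C. R. Math. Acad. Sci. Paris} 351 (2013).
\bibitem{Hy} J. M. E. Hyland, Function spaces in the category of locales, in \emph{Continuous Lattices}, Lecture Notes in Math. 871, Springer, 1981.
\bibitem{El} P. T. Johnstone, \emph{Sketches of an Elephant}, Oxford University Press, 2002.
\bibitem{JJ} P. T. Johnstone and A. Joyal, Continuous categories and exponentiable toposes, \emph{J. Pure Appl. Algebra} 25 (1982).
\bibitem{JT} A. Joyal and M. Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 309 (1984).
\bibitem{M1} I. Moerdijk, The classifying topos of a continuous groupoid. I, \emph{Trans. Amer. Math. Soc.} 310 (1988).
\bibitem{M2} I. Moerdijk, Continuous fibrations and inverse limits of toposes, \emph{Compositio Math.} 58 (1986).
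\bibitem{MV} I. Moerdijk and J. J. C. Vermeulen, Proper maps of toposes, \emph{Mem. Amer. Math. Soc.} 705 (2000).
\bibitem{MRW} P. S. Muhly, J. N. Renault and D. P. Williams, Equivalence and isomorphism for groupoid $C^*$-algebras, \emph{J. Operator Theory} 17 (1987).
\bibitem{N} S. B. Niefield, Cartesian inclusions: locales and toposes, \emph{Comm. Algebra} 9 (1981).
\bibitem{R} J. Renault, Repr\'esentation des produits crois\'es d'alg\`ebres de groupo\"{\i}des, \emph{J. Operator Theory} 18 (1987).
\bibitem{V} J. J. C. Vermeulen, Some constructive results related to compactness and the (strong) Hausdorff property for locales, in \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991.
\bibitem{W} D. P. Williams, \emph{A Tool Kit for Groupoid $C^*$-Algebras}, Math. Surveys and Monographs 241, Amer. Math. Soc., 2019.
\end{thebibliography}

\end{document}
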